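# Edge sampling preserves every modularity score: a short proof of the McDiarmid–Skerman theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid and Skerman proved that randomly sampling the edges of a graph is unlikely to decrease its modularity much if many edges are kept, and is unlikely to change it much if the sampled average degree is large. We prove both theorems by one self-contained argument of about a page. The argument shows that, at large average degree, the scores of all partitions are preserved simultaneously. It also improves the two thresholds from $O(\varepsilon^{-3}\log\varepsilon^{-1})$ to $O(\varepsilon^{-2}\log\varepsilon^{-1})$ and $O(\varepsilon^{-2})$, both of optimal order.

## 1. Introduction

Let $F$ be a graph with $m\ge1$ edges. For a vertex set $A$, let $e(A)$ be the number of edges inside $A$, and let $\operatorname{vol}(A)$ be the sum of the degrees of its vertices. The *modularity score* [8] of a vertex partition $\mathcal A$ is

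$$
q_{\mathcal A}(F)=\frac1m\sum_{A\in\mathcal A}e(A)-\frac1{4m^2}\sum_{A\in\mathcal A}\operatorname{vol}(A)^2. \tag{1}
$$

If $F$ has no edges, every score is $0$. The *modularity* of $F$ is $q^*(F)=\max_{\mathcal A}q_{\mathcal A}(F)$.

Throughout, $G=(V,E)$ has $n$ vertices and at least one edge, and $0<p\le 1$. The random graph $G_p$ on $V$ keeps each edge of $G$ independently with probability $p$. Its expected number of edges is $\mu=p|E|$.

### Known results

The following are the two main theorems of McDiarmid and Skerman [5, Theorems 1.1 and 1.2]. They are trivial for $\varepsilon\ge1$, so we assume $0<\varepsilon<1$.

**Theorem A.** *There is $c_A(\varepsilon)$ such that, if $\mu\ge c_A(\varepsilon)$, then $q^*(G_p)>q^*(G)-\varepsilon$ with probability at least $1-\varepsilon$.*

**Theorem B.** *There is $c_B(\varepsilon)$ such that, if $\mu/n\ge c_B(\varepsilon)$, then with probability at least $1-\varepsilon$ both of the following hold.*

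*(a) $|q^*(G_p)-q^*(G)|<\varepsilon$.*

*(b) Given any partition $\mathcal A$, the greedy amalgamating algorithm, seeing only $G_p$, finds in a linear number of operations a partition $\mathcal A'$ with $q_{\mathcal A'}(G)\ge q_{\mathcal A}(G_p)-\varepsilon$.*

The algorithm is recalled in Section 3. The proofs in [5] give $c_A,c_B=O(\varepsilon^{-3}\log\varepsilon^{-1})$. Examples there show that $c_A=\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ and $c_B=\Omega(\varepsilon^{-2})$ are necessary.

Those proofs occupy Sections 3–5 of [5]. A "fattening lemma" first reduces to partitions whose parts all have large volume. Theorem A then follows from estimates for each part. Theorem B uses Theorem A, a comparison of fatness in $G$ and in $G_p$, and several union bounds, organised through thirteen auxiliary events.

I know of no other proof of the general statements; see [6] for a survey of the area. Koshelev [4] proves an analogue of B(a) for regular weighted expanders of degree $\omega(\sqrt n)$, also by merging small parts. Bhamidi et al. [1, Lemma 4.1] use the machinery of [5] to obtain simultaneous concentration of the scores of all $k$-part partitions, for fixed $k$, in the stochastic block model.

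### What is new

Write $\Delta_{\mathcal A}=|q_{\mathcal A}(G_p)-q_{\mathcal A}(G)|$.

**Theorem 1.** *Let $0<t\le1$ and $\delta=4\exp(-\mu t^2/8)$.*

*(i) For each fixed partition $\mathcal A$, we have $\mathbb P(\Delta_{\mathcal A}\ge6t)\le\delta/t$.*

*(ii) With the maximum taken over all partitions, $\mathbb P(\max_{\mathcal A}\Delta_{\mathcal A}\ge3t)\le2^n\delta$.*

**Corollary 2.** *Theorems A and B hold with*

$$
c_A=288\,\varepsilon^{-2}\ln(24/\varepsilon^2),\qquad c_B=576\,\varepsilon^{-2}.
$$

*Moreover, the inequality in B(b) already holds with $\mathcal A'=\mathcal A$.*

The proof, in Section 2, uses one identity and one Chernoff estimate. It never modifies a partition, and never restricts the number or the sizes of the parts. In particular it makes the algorithm in B(b) unnecessary. To cover the literal wording of B(b), Section 3 checks in a few lines that running the algorithm does no harm.

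The last two sections are supplements. Section 4 shows that both thresholds have optimal order. Section 5 extends the proof to the other edge-sampling models of [5].

### Sources of the ideas

The identity, Lemma 3 below, is the two-colour case of the random merging argument of Dinh and Thai [2] (see also the proof of [6, Theorem 2.2]), written in Newman's sign notation [7]. Its usual consequence is that some bipartition achieves half the modularity. That factor of two is too large a loss for comparing $q^*(G_p)$ with $q^*(G)$.

The observation here is that the averaging in the identity does not depend on the graph. It can therefore be applied to the *difference* between two graphs, with no loss. Taking a union bound over sign vectors is standard; see, for example, [3, Lemma 4.1].

## 2. The proof

For $f:E\to\mathbb R$ and a spanning subgraph $F$ of $G$, let $\langle f\rangle_F$ be the mean of $f$ over the edges of $F$, or $0$ if there are none. For a sign vector $x\in\{-1,1\}^V$, define $a_x,b_x:E\to[-1,1]$ and $Q_x$ by

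$$
a_x(uv)=x_ux_v,\qquad b_x(uv)=\frac{x_u+x_v}{2},\qquad Q_x(F)=\langle a_x\rangle_F-\langle b_x\rangle_F^2 .
$$

Let $X_{\mathcal A}$ be the set of sign vectors that are constant on each part of $\mathcal A$.

**Lemma 3.** *The score $q_{\mathcal A}(F)$ is the average of $Q_x(F)$ over $x\in X_{\mathcal A}$.*

*Proof.* If $F$ has no edges, both quantities are $0$. If $F$ has $m\ge1$ edges and degrees $d_v$, then

$$
Q_x(F)=\frac1m\sum_{uv\in E(F)}x_ux_v-\frac1{4m^2}\sum_{u,v\in V}d_ud_v\,x_ux_v .
$$

The average of $x_ux_v$ over $X_{\mathcal A}$ is $1$ if $u$ and $v$ lie in the same part, and $0$ otherwise. So averaging gives (1). ∎

**Lemma 4.** *If $f:E\to[-1,1]$ and $0<t\le1$, then*

$$
\mathbb P\big(|\langle f\rangle_{G_p}-\langle f\rangle_G|\ge t\big)\le2\exp(-\mu t^2/8).
$$

*Proof.* Put $g=f-\langle f\rangle_G-t$. Then

$$
g\le2,\qquad \langle g\rangle_G=-t,\qquad \langle g^2\rangle_G=\langle f^2\rangle_G-\langle f\rangle_G^2+t^2\le2.
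$$

Let $S$ be the sum of $g$ over the edges of $G_p$. If $\langle f\rangle_{G_p}\ge\langle f\rangle_G+t$, then $S\ge0$; this is also true when $G_p$ has no edges. With $\lambda=t/4$, Markov's inequality gives

$$
\mathbb P(S\ge0)\le\mathbb E\,\mathrm e^{\lambda S}
=\prod_{uv\in E}\big(1+p(\mathrm e^{\lambda g(uv)}-1)\big)
\le\exp\big(\mu\langle \mathrm e^{\lambda g}-1\rangle_G\big). \tag{2}
$$

Since $\mathrm e^y-1\le y+y^2$ for $y\le1$, we have $\langle \mathrm e^{\lambda g}-1\rangle_G\le-\lambda t+2\lambda^2=-t^2/8$. For the other tail, replace $f$ by $-f$. ∎

**Proof of Theorem 1.** Call a sign vector $x$ *bad* if

$$
|\langle a_x\rangle_{G_p}-\langle a_x\rangle_G|\ge t
\quad\text{or}\quad
|\langle b_x\rangle_{G_p}-\langle b_x\rangle_G|\ge t .
$$

By Lemma 4, each $x$ is bad with probability at most $\delta$.

If $x$ is not bad, then $|Q_x(G_p)-Q_x(G)|<3t$, because $|y^2-z^2|\le2|y-z|$ on $[-1,1]$. For every $x$ this difference is at most $3$, because $-2\le Q_x\le1$. Let $\beta_{\mathcal A}$ be the proportion of vectors in $X_{\mathcal A}$ that are bad. By Lemma 3,

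$$
\Delta_{\mathcal A}<3t+3\beta_{\mathcal A}\qquad\text{for every partition }\mathcal A.
$$

For fixed $\mathcal A$ we have $\mathbb E\beta_{\mathcal A}\le\delta$, so $\mathbb P(\beta_{\mathcal A}\ge t)\le\delta/t$. This proves (i).

With probability at least $1-2^n\delta$, none of the $2^n$ sign vectors is bad, and then every $\beta_{\mathcal A}$ is $0$. This proves (ii). ∎

**Proof of Corollary 2.** Take $t=\varepsilon/6$, so that $\delta=4\exp(-\varepsilon^2\mu/288)$.

Suppose that $\mu\ge288\,\varepsilon^{-2}\ln(24/\varepsilon^2)$. Then $\delta/t\le\varepsilon$. Apply (i) to an optimal partition $\mathcal A$ of $G$. With probability at least $1-\varepsilon$,

$$
q^*(G_p)\ge q_{\mathcal A}(G_p)>q^*(G)-\varepsilon .
$$

This is Theorem A.

Now suppose that $\mu\ge576\,\varepsilon^{-2}n$. Since $\mu\le n^2/2$, we have $n\ge1152\,\varepsilon^{-2}$. Hence

$$
2^n\delta\le4\cdot2^n\mathrm e^{-2n}\le4\mathrm e^{-n}\le4/n<\varepsilon .
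$$

By (ii), with probability at least $1-\varepsilon$,

$$
|q_{\mathcal A}(G_p)-q_{\mathcal A}(G)|<\varepsilon/2\qquad\text{for every partition }\mathcal A. \tag{3}
$$

Taking maxima over $\mathcal A$ gives B(a). The inequality in B(b) with $\mathcal A'=\mathcal A$ is immediate from (3). For the output of the greedy algorithm, it follows from (3) as shown next. ∎

## 3. Running the greedy algorithm does no harm

The algorithm of [5] has a parameter $\eta$, set there to $\varepsilon/9$. Any $0<\eta\le\varepsilon/4$ will do.

Give each part of $\mathcal A$ a *weight* equal to its share of the total volume of $G_p$. Start with all the parts in one group. To test a group, place its members into two bins in decreasing order of weight, always choosing a currently lightest bin. If both bins end with weight at least $\eta$, they replace the group and are tested in turn. When no group splits, merge each group into a single part. The result is $\mathcal A'$.

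We show that

$$
q_{\mathcal A'}(G_p)\ge q_{\mathcal A}(G_p)-2\eta. \tag{4}
$$

This is the estimate in the fattening lemma of [5], for which we give a direct proof. If $G_p$ has no edges, then (4) holds for any output, so assume it has some.

Consider a final group, with weights $w_i$ summing to $s$. In its test, the lighter bin ended with some weight $\ell<\eta$, and the other bin led by $\gamma=s-2\ell$. Let $y$ be the last weight put in that other bin, and let $r\le\ell$ be the total weight placed afterwards.

That bin did not lead just before receiving $y$, and led by $\gamma+r$ just after, so $y\ge\gamma+r$. The weights placed up to and including $y$ are each at least $y$, and they sum to $s-r$. Therefore

$$
\sum_iw_i^2\ge(\gamma+r)(s-r)=\gamma s+r(2\ell-r)\ge\gamma s\ge s^2-2\eta s .
$$

Thus merging the group increases the subtracted term in (1) by at most $2\eta s$. Merging cannot decrease the first term. The group weights $s$ sum to $1$, so (4) follows.

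Applying (3) to $\mathcal A'$ and then using (4) gives

$$
q_{\mathcal A'}(G)>q_{\mathcal A'}(G_p)-\varepsilon/2\ge q_{\mathcal A}(G_p)-\varepsilon .
$$

For the running time, the volumes are computed in one pass over $G_p$. They are integers at most $n^2$, so radix sort orders them in $O(n)$ operations, and the bins inherit this order. There are at most $1/\eta$ final groups, hence fewer than $2/\eta$ tests, each taking $O(n)$ operations. The total is linear for fixed $\varepsilon$. This proves B(b) as stated.

## 4. The thresholds have optimal order

The lower bound $c_B=\Omega(\varepsilon^{-2})$ is proved in [5, Section 5.1], using $G=K_n$, and it matches Corollary 2. For $c_A$ we improve the lower bound of [5] by a factor of order $\varepsilon^{-1}$.

**Proposition 5.** *Any threshold valid in Theorem A satisfies $c_A(\varepsilon)=\Omega(\varepsilon^{-2}\log\varepsilon^{-1})$ as $\varepsilon\to0$.*

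*Proof.* First let $F$ consist of two disjoint stars with $m_1$ and $m_2$ edges, possibly with isolated vertices added. Suppose $m=m_1+m_2\ge1$ and put $\alpha=m_1/m$. We claim that

$$
q^*(F)=2\alpha(1-\alpha).
$$

The partition into components has this score. For the upper bound, suppose a part $A$ contains $j_i$ edges of star $i$. If $j_i>0$, its vertices in that star have volume $m_i+j_i\ge2\sqrt{m_ij_i}$. Hence $\operatorname{vol}(A)^2\ge4(m_1j_1+m_2j_2)$, and $A$ contributes at most $\sum_i(j_i/m)(1-m_i/m)$ to (1). Summing over the parts proves the claim.

Now let $\varepsilon$ be sufficiently small, and set

$$
k=\big\lfloor\varepsilon^{-2}\ln(1/\varepsilon)/800\big\rfloor,\qquad s=\lceil6\varepsilon k\rceil .
$$

Then $\sqrt k\le s\le7\varepsilon k\le k/4$. Let $G$ consist of disjoint stars with $2k$ and $6k$ edges, and take $p=1/2$. Thus $\mu=4k$ and $q^*(G)=3/8$.

Let $M_1$ and $M_2$ be the numbers of edges kept in the two stars. If $M_1\le k-s$ and $M_2\ge3k$, then

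$$
\alpha:=\frac{M_1}{M_1+M_2}\le\frac{k-s}{4k-s}\le\frac14-\frac{3s}{16k}<\frac14-\varepsilon .
$$

In that case $q^*(G_p)=2\alpha(1-\alpha)\le\alpha+\frac18<q^*(G)-\varepsilon$.

By symmetry, $\mathbb P(M_2\ge3k)\ge1/2$. For $0\le j\le k/2$, the standard bound $\binom{2k}{k}\ge4^k/(2\sqrt k)$ gives

$$
\mathbb P(M_1=k-j)=4^{-k}\binom{2k}{k}\prod_{i=1}^j\Big(1-\frac j{k+i}\Big)\ge\frac{\exp(-2j^2/k)}{2\sqrt k}.
$$

Summing over $s\le j\le2s$, we obtain

$$
\mathbb P(M_1\le k-s)\ge\tfrac12\exp(-8s^2/k)\ge\tfrac12\exp(-392\varepsilon^2k)\ge\tfrac12\sqrt\varepsilon .
$$

Since $M_1$ and $M_2$ are independent, the inequality in Theorem A fails with probability at least $\sqrt\varepsilon/4>\varepsilon$. Hence $c_A(\varepsilon)>4k$. ∎

## 5. Variants

The variants of Theorems A and B in [5] follow with the same constants as in Corollary 2, and with $\mathcal A'=\mathcal A$.

**Restricted partitions.** Theorem 1 compares each partition with itself. So Theorems A and B(a) remain true when $q^*$ is replaced by the maximum over any fixed nonempty family of partitions. This includes the family of partitions with at most $k$ parts, treated in [5, Sections 4.2 and 5.2].

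**A fixed number of edges.** Suppose we keep a uniformly random set of exactly $m\ge1$ edges. Maclaurin's inequality states that, for a list of positive numbers, the average product of $m$ of them is at most the $m$th power of their mean. Thus

$$
\mathbb E\,\mathrm e^{\lambda S}\le\langle \mathrm e^{\lambda g}\rangle_G^{\,m}\le\exp\big(m\langle \mathrm e^{\lambda g}-1\rangle_G\big).
$$

This is the bound (2) with $\mu=m$, and the rest of the proof is unchanged. We obtain [5, Corollaries 1.3 and 1.4].

**Weighted graphs.** Give the pairs $uv$ independent random weights $W_{uv}\in[0,1]$ with means $w_{uv}$, and put $\mu=\sum w_{uv}>0$. Replace $G$ by $w$ and $G_p$ by $W$, and compute edge counts, degrees and means with weights. Now $S=\sum W_{uv}\,g(uv)$, and convexity gives

$$
\mathbb E\,\mathrm e^{\lambda W_{uv}g(uv)}\le1+w_{uv}\big(\mathrm e^{\lambda g(uv)}-1\big).
$$

Again the bound (2) holds, and the rest is unchanged. Scores are invariant under rescaling all weights, so this covers both weighted models of [5, Section 10].
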